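\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\UU{{\mathcal U}}
\def\bb{{\mathfrak b}}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbN{\mathbb{N}}
\def\bT{\mathbf{T}}
\def\bN{\mathbf{N}}
\def\bK{\mathbf{K}}
\def\bu{\mathbf{u}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[A Landau type theorem for convolution operators]{A Landau type theorem for convolution operators on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Convolution operators with real even kernel on a finite interval are the continuous counterpart of real symmetric Toeplitz matrices. We solve the inverse eigenvalue problem for the positive compact operators in this class: every nonincreasing sequence tending to zero occurs, with a complete system of eigenfunctions. Consequently, summability is the only restriction on the Karhunen--Lo\`eve eigenvalues of a real stationary process. When the moduli of the eigenvalues are distinct, their signs may be prescribed as well.
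\end{abstract}

\maketitle

A Toeplitz matrix is one whose entries depend only on the difference of the indices. It is easy to find a Hermitian Toeplitz matrix with given real eigenvalues, since a circulant will do. Real symmetric circulants, however, have their eigenvalues in pairs (with at most two exceptions), and the problem for real symmetric Toeplitz matrices is much harder. After partial results by Delsarte and Genin~\cite{DG} and by Friedland~\cite{Fr}, Landau~\cite{La} proved by a degree argument that any $n$ real numbers are the eigenvalues of such a matrix of order $n$. For the numerical side of the subject, see~\cite{CG,CSC}.

The continuous version of a Toeplitz matrix is the operator
\[
(Tf)(x)=\int_I k(x-t)f(t)\,dt,\qquad x\in I,
\]
where $I$ is a finite interval. In the language of~\cite{Sa}, these are the truncated Toeplitz operators on the Paley--Wiener space. If $k$ is the covariance of a real stationary process, then the eigenvalues of $T$ are the variances in its Karhunen--Lo\`eve expansion. Their asymptotics for a given kernel is a classical topic~\cite{KMS,Wi}.

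We are concerned with the inverse problem: which sequences are the eigenvalues of an operator $T$ with real even kernel? Periodic kernels have the same defect as circulants, and asymptotic formulas control only the rate of decay. For Hankel operators the corresponding problem was solved by Megretskii, Peller and Treil~\cite{MPT}; see also~\cite{GG}. For convolution operators we have found no answer in the literature, even in finite rank, and the closest result known to us is Landau's theorem itself. One cannot simply let $n\to\infty$ there, because eigenvectors may converge weakly to zero. In fact, some spectra are attained by matrices of every order and by no convolution operator.

We show that for positive operators there is no obstruction: the decay may be arbitrarily fast or slow, and the finite multiplicities are arbitrary. We also show that any signs can be attached to a sequence with distinct moduli, and that every strictly decreasing summable sequence comes from a real stationary field on any given bounded domain in $\bbR^d$. For sequences having both mixed signs and repeated moduli there are obstructions, and we do not have a complete description.

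In the positive case the idea is to select the approximating Toeplitz matrices by an extremal problem on the unitary group, in the spirit of the Kempf--Ness theory~\cite{KN}. The first variation shows that an extremal matrix is real and Toeplitz. The second variation gives an inequality, independent of $n$, that keeps the eigenvectors from escaping. For the other results we use, like Landau, a topological degree, applied here to kernels that are exponential polynomials.

Section~\ref{se:prelim} fixes the notation and collects some basic facts. The extremal problem is studied in Section~\ref{se:extremal}, and Section~\ref{se:main} contains the main result, Theorem~\ref{th:main}. Section~\ref{se:simple} treats sequences with distinct moduli (Theorem~\ref{th:simple}). We end with two examples concerning the remaining case.

\section{Preliminaries}\label{se:prelim}

\subsection{Convolution operators}
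We take $I=(-\frac12,\frac12)$ and $H=L^2(I)$; functions in $H$ are extended by zero outside $I$. We write $(u\otimes u)f=\<f,u\>u$ and $\tau_sf=f(\cdot-s)$. The compact operator $Vf(x)=\int_{-1/2}^x f$ maps the functions of mean zero onto the Sobolev space $H^1_0=H^1_0(I)$.

A bounded operator $T$ on $H$ is a \emph{convolution operator} if its Schwartz kernel has the form $k(x-t)$, where $k$ is a distribution on $(-1,1)$. This says that the kernel is annihilated by $\partial_x+\partial_t$, that is,
\begin{equation}\label{eq:conv}
\<T\phi',\psi\>+\<T\phi,\psi'\>=0,\qquad \phi,\psi\in C_c^\infty(I).
\end{equation}
By density, we then have $(Tg)'=Tg'$ on $I$ for $g\in H^1_0$, and
\begin{equation}\label{eq:transl}
\<T\tau_sf,\tau_sg\>=\<Tf,g\>\qquad\text{whenever } f,g,\tau_sf,\tau_sg\in H.
\end{equation}
If $T$ is Hilbert--Schmidt, then $k$ is a function.

We denote by $\CC$ the class of convolution operators that are self-adjoint and map real functions to real functions; equivalently, $k$ is real and even. This class is weakly closed, and its members commute with the reflection $f(x)\mapsto f(-x)$.

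\subsection{Positive operators}
Let $\hat f(z)=\int_I f(x)e^{-izx}dx$. By the Paley--Wiener theorem, $\hat H$ consists of the entire functions of exponential type at most $\frac12$ that are square integrable on $\bbR$. A function $g\in H$ is in $H^1_0$ exactly when $z\hat g\in\hat H$. We use the following form of Krein's extension theorem~\cite{Kr}; for bounded operators with distribution kernels it is contained in~\cite{BBK}.

\begin{theorem}\label{th:krein}
If $T$ is a bounded positive convolution operator, then there is a positive measure $\mu$ on $\bbR$ such that
\begin{equation}\label{eq:krein}
\<Tf,f\>=\int_\bbR|\hat f|^2\,d\mu,\qquad f\in H.
\end{equation}
\end{theorem}

In particular, $Tf=0$ if and only if $\hat f$ vanishes on $\supp\mu$. If $T\in\CC$, we may symmetrize $\mu$ and assume that it is even.

\subsection{Toeplitz matrices}
Fix $n\ge2$, and define the $n\times(n-1)$ matrices $D$ and $S$ by
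\[
De_j=e_j-e_{j+1},\qquad Se_j=e_j+e_{j+1}.
\]
Let $A$ be the $n\times n$ matrix with entries $1$ on the diagonal, $2$ below it and $0$ above it. Then $AD=S$ and $A^tD=-S$, where $A^t$ is the transpose. Put
\[
\bb=\{DYS^t: Y \text{ is a complex matrix of order } n-1,\ Y^t=Y\}.
\]
Since $D$ and $S$ are injective, $\bb$ has complex dimension $n(n-1)/2$.

\begin{lemma}\label{le:algebra}
\begin{itemize}
\item[(i)] The space $\bb$ is closed under commutators, and $M^tA+AM=0$ for all $M\in\bb$.
\item[(ii)] Suppose $X$ is Hermitian and $\Tr(XM)=0$ for all $M\in\bb$. Then $X$ is a real symmetric Toeplitz matrix, and $S^tXD+D^tXS=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The matrix $Z=S^tD$ has entries $\delta_{i+1,j}-\delta_{i,j+1}$, so it is antisymmetric. Therefore $YZY'-Y'ZY$ is symmetric whenever $Y$ and $Y'$ are, which proves the first assertion. For $M=DYS^t$ we have $AM=SYS^t$ and $M^tA=-SYS^t$.

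(ii) The hypothesis says that $S^tXD$ is antisymmetric. Its entries are
\[
(x_{ij}-x_{i+1,j+1})+(x_{i+1,j}-x_{i,j+1}).
\]
Write $X=X_1+iX_2$, with $X_1$ real symmetric and $X_2$ real antisymmetric. For $X_1$ the first bracket is symmetric in $(i,j)$ and the second is antisymmetric; hence the first vanishes, and $X_1$ is Toeplitz. For $X_2$ the roles are reversed, so $X_2$ is a Hankel matrix. Being both symmetric and antisymmetric, it is zero.
\end{proof}

\subsection{Ultrapowers}\label{sse:ultra}
The following notation is needed only in Section~\ref{se:simple}. Fix a free ultrafilter $\UU$ on $\bbN$. The ultrapower of a Hilbert space $G$ is the Hilbert space of bounded sequences in $G$, with scalar product $\lim_\UU\<f_n,g_n\>$, modulo the sequences of norm zero. It contains $G$ as the classes of constant sequences. A relatively compact sequence represents an element of $G$, and a sequence representing an element of $G$ has a convergent subsequence.

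The orthogonal complement $\bN$ of $G$ consists of the sequences that tend weakly to zero along $\UU$. A bounded sequence of operators acts termwise on the ultrapower, and a fixed compact operator acts as zero on $\bN$.

\section{An extremal problem for Toeplitz matrices}\label{se:extremal}

Without inequality~\eqref{eq:discrete}, the next statement is due to Landau~\cite{La}. The inequality is what we need later, and the proof below does not use Landau's theorem.

\begin{theorem}\label{th:discrete}
For any real numbers $\lambda_1\ge\dots\ge\lambda_n$ there is a real symmetric Toeplitz matrix $X$ with these eigenvalues such that $S^tXD+D^tXS=0$ and
\begin{equation}\label{eq:discrete}
\|S\gamma\|^2\,\<XD\gamma,D\gamma\>\le\|D\gamma\|^2\,\<XS\gamma,S\gamma\>,\qquad \gamma\in\bbC^{n-1}.
\end{equation}
\end{theorem}

\begin{proof}
The required properties are preserved by limits and by adding a scalar to $X$. We may thus assume that $\lambda_n=0$ and that $\nu_k=\lambda_k-\lambda_{k+1}>0$ for $1\le k<n$. Denote by $\Delta_k(B)$ the $k$th leading principal minor of a matrix $B$, and consider on the unitary group the continuous function
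\[
\Phi(U)=\prod_{k=1}^{n-1}|\Delta_k(U^tAU)|^{\nu_k}.
\]
Let $U$ be a point of maximum. Since $\Phi$ equals $1$ at the identity, all the leading principal minors of $B=U^tAU$ are nonzero. We will show that
\[
X=U\operatorname{diag}(\lambda_1,\dots,\lambda_n)U^*
\]
has the required properties.

Take $M\in\bb$ and $s\in\bbR$, and write $e^{sM}U=U'R$, with $U'$ unitary and $R$ upper triangular. By Lemma~\ref{le:algebra}(i) we have $(e^{sM})^tAe^{sM}=A$, whence $R^t(U')^tAU'R=B$. It follows that
\[
|\Delta_k((U')^tAU')|=\frac{|\Delta_k(B)|}{\Delta_k(R^*R)}.
\]
If $m=(m_{ij})=U^*MU$, then $R^*R=e^{sm^*}e^{sm}$. So $\Phi(U')\le\Phi(U)$ gives
\begin{equation}\label{eq:max}
\sum_k\nu_k\log\Delta_k(e^{sm^*}e^{sm})\ge0.
\end{equation}
From $\log\det(1+C)=\Tr C-\frac12\Tr C^2+O(\|C\|^3)$ we obtain
\[
\log\Delta_k(e^{sm^*}e^{sm})=2s\,\Re\sum_{i\le k}m_{ii}
+s^2\sum_{i\le k<j}\big(|m_{ji}|^2+\Re(m_{ij}m_{ji})\big)+O(s^3).
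\]
For $M,M'\in\bb$, with $m'=U^*M'U$, define
\begin{gather*}
q_-(M)=\sum_{i<j}(\lambda_i-\lambda_j)|m_{ji}|^2,\qquad
q_+(M)=\sum_{i<j}(\lambda_i-\lambda_j)|m_{ij}|^2,\\
\beta(M,M')=\sum_{i<j}(\lambda_i-\lambda_j)m_{ij}m'_{ji}.
\end{gather*}
Then~\eqref{eq:max} becomes
\[
2s\,\Re\Tr(XM)+s^2\big(q_-(M)+\Re\beta(M,M)\big)+O(s^3)\ge0.
\]
As $M$ may be multiplied by any unimodular constant, we conclude that
\begin{equation}\label{eq:variations}
\Tr(XM)=0,\qquad |\beta(M,M)|\le q_-(M),\qquad M\in\bb.
\end{equation}
In view of Lemma~\ref{le:algebra}(ii), only~\eqref{eq:discrete} remains to be proved.

The bilinear form $\beta$ is symmetric on $\bb$, because
\[
\beta(M,M')-\beta(M',M)=\Tr\big(X(MM'-M'M)\big)=0.
\]
Polarization and the parallelogram identity now turn~\eqref{eq:variations} into
\begin{equation}\label{eq:polar}
2|\beta(M,M')|\le q_-(M)+q_-(M').
\end{equation}

We claim that the entries of $m'$ below the diagonal can be prescribed arbitrarily. Since $\dim\bb=n(n-1)/2$, it suffices to show that $m'=0$ if $m'$ is upper triangular. The leading principal minors of $B$ being nonzero, we have $B=B_1B_2$, with $B_1$ lower triangular, $B_2$ upper triangular, and both invertible. The relation $(m')^tB+Bm'=0$ reads
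\[
B_1^{-1}(m')^tB_1=-B_2m'B_2^{-1}.
\]
The left side is lower triangular with diagonal $(m'_{ii})$, and the right side is upper triangular with diagonal $(-m'_{ii})$. Both sides therefore vanish, and the claim follows.

Given $M\in\bb$, choose $M'\in\bb$ with $m'_{ji}=\overline{m_{ij}}$ for $i<j$. Then $\beta(M,M')=q_-(M')=q_+(M)$, and~\eqref{eq:polar} yields
\[
0\le q_-(M)-q_+(M)=\Tr\big(X(M^*M-MM^*)\big).
\]
Since $X$ is real, for $M=(D\gamma)(S\gamma)^t$ this is~\eqref{eq:discrete}.
\end{proof}

\section{A Landau theorem for positive operators}\label{se:main}

We can now state the main result.

\begin{theorem}\label{th:main}
Suppose $\lambda_1\ge\lambda_2\ge\dots\ge0$ and $\lambda_j\to0$. Then there exist $T\in\CC$ and an orthonormal basis $(u_j)_{j\ge1}$ of $H$ such that $Tu_j=\lambda_ju_j$ for all $j$.
\end{theorem}

We will construct a weak limit of Toeplitz matrices, then show that no eigenvalue is lost, and finally that no kernel is gained.

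Divide $I$ into $n$ equal intervals $I_1,\dots,I_n$, numbered from left to right. We identify $\bbC^n$ with the space $H_n\subset H$ of step functions by $e_j\mapsto\sqrt n\,\chi_{I_j}$, and denote by $E_n$ the orthogonal projection onto $H_n$. Let $X_n$ be the matrix given by Theorem~\ref{th:discrete} for $\lambda_1,\dots,\lambda_n$, and write
\[
T_n=X_nE_n=\sum_{j=1}^n\lambda_j\,u_{j,n}\otimes u_{j,n},
\]
with $u_{1,n},\dots,u_{n,n}$ orthonormal. We pass to a subsequence along which $T_n$ converges weakly to an operator $T\ge0$, and each $u_{j,n}$ converges weakly to some $u_j$.

\begin{lemma}\label{le:limit}
The operator $T$ belongs to $\CC$, and $T=\sum_j\lambda_j\,u_j\otimes u_j$, with convergence in norm. Moreover,
\begin{equation}\label{eq:continuous}
\|g\|^2\,\<Tg',g'\>\le\|g'\|^2\,\<Tg,g\>,\qquad g\in H^1_0.
\end{equation}
\end{lemma}

\begin{proof}
The estimate $\|T_n-\sum_{j\le N}\lambda_j\,u_{j,n}\otimes u_{j,n}\|\le\lambda_{N+1}$ passes to the weak limit and gives the series for $T$.

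If $f\in H_n$ has mean zero, then $Vf$ is piecewise linear and vanishes at $\pm\frac12$. Let $\gamma\in\bbC^{n-1}$ be the vector of its values at the interior division points. Then
\[
f=\sqrt n\,D\gamma,\qquad E_nVf=\frac{1}{2\sqrt n}\,S\gamma.
\]
So Theorem~\ref{th:discrete} says that, for $f,h\in H_n$ of mean zero,
\begin{gather}
\<T_nf,Vh\>+\<T_nVf,h\>=0,\label{eq:step1}\\
\|E_nVf\|^2\,\<T_nf,f\>\le\|f\|^2\,\<T_nVf,Vf\>.\label{eq:step2}
\end{gather}
For $g\in H^1_0$ the function $E_ng'$ has mean zero, and $E_ng'\to g'$, $VE_ng'\to g$ in norm. Thus~\eqref{eq:step1} implies~\eqref{eq:conv}, while~\eqref{eq:step2} implies~\eqref{eq:continuous}. Finally, $T$ preserves real functions because each $T_n$ does.
\end{proof}

\begin{lemma}\label{le:tight}
If $\lambda_j>0$, then $u_{j,n}\to u_j$ in norm.
\end{lemma}

\begin{proof}
Suppose $v_n\in H_n$ and $v_n\to0$ weakly; we first prove that $\|T_nv_n\|\to0$. The means of the $v_n$ tend to zero, so we may assume that they vanish, and also that $\|v_n\|\le1$. Take $\phi\in C_c^\infty(I)$ with $\|\phi\|=1$ and $\delta>0$, and put
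\[
f_n=v_n+\delta E_n\phi'.
\]
Since $V$ is compact, $Vf_n\to\delta\phi$ in norm. Applying~\eqref{eq:step2} and dividing by $\delta^2$, we get
\[
\limsup\,\<T_nf_n,f_n\>\le(1+\delta\|\phi'\|)^2\,\<T\phi,\phi\>.
\]
As $\|f_n-v_n\|\le\delta\|\phi'\|$, letting $\delta\to0$ yields $\limsup\<T_nv_n,v_n\>\le\<T\phi,\phi\>$. The operator $T$ is compact by Lemma~\ref{le:limit}, so the right side can be made arbitrarily small. Hence $\|T_nv_n\|^2\le\lambda_1\<T_nv_n,v_n\>\to0$.

For $v_n=u_{j,n}-E_nu_j$ this gives
\[
\lambda_j(1-\|u_j\|^2)=\lim\lambda_j\<u_{j,n},v_n\>=\lim\<u_{j,n},T_nv_n\>=0.
\]
Thus $\|u_j\|=1$, and the weak convergence is in norm.
\end{proof}

\begin{lemma}\label{le:injective}
A positive operator $T\in\CC$ that satisfies~\eqref{eq:continuous} is either injective or of finite rank.
\end{lemma}

\begin{proof}
Let $\mu$ be as in~\eqref{eq:krein}, and assume $\ker T\ne\{0\}$. Then $\supp\mu$ is contained in the zero set of a nonzero entire function, so it has no finite accumulation point.

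Suppose first that $\dim\ker T\ge2$. If $h\in\ker T$ has mean zero, then $(TVh)'=Th=0$, and so $TVh$ is a constant $c(h)$. This constant is orthogonal to $\ker T$, hence it vanishes if some element of $\ker T$ has nonzero mean. If there is no such element, then $c$ is a linear functional on all of $\ker T$, and it vanishes at some $h\ne0$. In both cases we find a nonzero $g=Vh\in H^1_0$ with $Tg=Tg'=0$.

Apply~\eqref{eq:continuous} to $g+\epsilon\phi$, where $\phi\in C_c^\infty(I)$, divide by $\epsilon^2$, and let $\epsilon\to0$. We obtain $\<T\phi',\phi'\>\le R^2\<T\phi,\phi\>$, with $R=\|g'\|/\|g\|$. By iteration,
\[
\int\xi^{2p}|\hat\phi(\xi)|^2\,d\mu(\xi)\le R^{2p}\int|\hat\phi|^2\,d\mu,\qquad p\in\bbN.
\]
Therefore $\supp\mu\subset[-R,R]$. The support is then finite, and $T$ has finite rank.

It remains to exclude the case in which $\ker T$ is spanned by a single function $h$, necessarily even or odd. Put $F=\hat h$. Every zero $z_0$ of $F$ is simple and is an atom of $\mu$, since otherwise $F(z)/(z-z_0)$ would give a second element of the kernel. By Hadamard's theorem, we may normalize $h$ so that
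\[
F(z)=z^\kappa\prod_l\Big(1-\frac{z^2}{\xi_l^2}\Big),\qquad \kappa\in\{0,1\},\quad 0<\xi_1<\xi_2<\cdots.
\]
Fix $l$, and define $g\in H^1_0$ by $\hat g(z)=F(z)/(z^2-\xi_l^2)$. On $\supp\mu$ this function is nonzero only at $\pm\xi_l$, so $\<Tg',g'\>=\xi_l^2\<Tg,g\>>0$. By~\eqref{eq:continuous} we have $\xi_l^2\|g\|^2\le\|g'\|^2$, which by Plancherel's theorem means that
\begin{equation}\label{eq:nodes}
\int_\bbR\frac{F(\xi)^2}{\xi^2-\xi_l^2}\,d\xi\ge0.
\end{equation}
Logarithmic differentiation and partial fractions give, for any $b>0$,
\begin{equation}\label{eq:series}
\frac{\xi FF'}{\xi^2+b^2}=\frac{\kappa F^2}{\xi^2+b^2}
+\sum_l\frac{2F^2}{\xi_l^2+b^2}\Big(\frac{b^2}{\xi^2+b^2}+\frac{\xi_l^2}{\xi^2-\xi_l^2}\Big).
\end{equation}

This series may be integrated term by term. Indeed, its $l$th term is bounded by $2F^2/|\xi^2-\xi_l^2|$. The terms with $\xi_l>2|\xi|$ add up to at most $CF^2$. There are at most $C|\xi|$ other terms, and each is bounded by $2|F|(|F|+F_1)/|\xi|$, where $F_1(\xi)=\sup_{|t-\xi|\le1}|F'(t)|$. The function $F_1$ is square integrable, because $F'$ and $F''$ are.

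From~\eqref{eq:nodes}, \eqref{eq:series} and an integration by parts we conclude that
\[
0\le b^2\int_\bbR\frac{\xi FF'}{\xi^2+b^2}\,d\xi
=-\frac12\int_\bbR F^2\,\frac{b^2(b^2-\xi^2)}{(\xi^2+b^2)^2}\,d\xi .
\]
When $b\to\infty$, the right side tends to $-\frac12\int F^2<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{le:limit} and~\ref{le:tight}, $T=\sum\lambda_j\,u_j\otimes u_j$ belongs to $\CC$, and the vectors $u_j$ with $\lambda_j>0$ are orthonormal. If there are finitely many of them, we complete them by an orthonormal basis of $\ker T$. Otherwise $T$ has infinite rank, so it is injective by Lemma~\ref{le:injective}, and the $u_j$ already form a basis.
\end{proof}

\begin{corollary}\label{co:KL}
A sequence $\lambda_1\ge\lambda_2\ge\dots\ge0$ is the sequence of Karhunen--Lo\`eve eigenvalues on $I$ of a real, mean square continuous, stationary Gaussian process if and only if $\sum\lambda_j<\infty$.
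\end{corollary}

\begin{proof}
Necessity follows from Mercer's theorem. Conversely, let $T$ be given by Theorem~\ref{th:main}, and let $\mu$ be an even measure satisfying~\eqref{eq:krein}. Parseval's identity gives $\sum_j|\hat u_j(\xi)|^2=1$ for real $\xi$, so $\mu(\bbR)=\sum\lambda_j<\infty$. Then $k(x)=\int e^{i\xi x}d\mu(\xi)$ is a real continuous positive definite function, hence the covariance of a process of the required type, and $T$ has kernel $k(x-t)$.
\end{proof}

\section{Sequences with distinct moduli}\label{se:simple}

In the absence of repetitions, we may give up either the positivity or the interval. Eigenvalues are always counted with multiplicity.

\begin{theorem}\label{th:simple}
Let $(\lambda_j)$ be a sequence of nonzero real numbers, either finite or tending to zero, such that $|\lambda_1|>|\lambda_2|>\cdots$.
\begin{itemize}
\item[(a)] There is a compact operator in $\CC$ whose nonzero eigenvalues are exactly the $\lambda_j$.
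\item[(b)] Suppose that all $\lambda_j$ are positive and $\sum\lambda_j<\infty$. For every nonempty bounded connected open set $\Omega\subset\bbR^d$ there is a real continuous positive definite function $k$ on $\bbR^d$ such that the nonzero eigenvalues of the operator with kernel $k(x-t)$ on $L^2(\Omega)$ are exactly the $\lambda_j$.
\end{itemize}
\end{theorem}

In (b) we may assume, after an affine change of variables, that the projection of $\Omega$ on the first axis is $I$, and we look for a kernel depending only on the first coordinate. The nonzero eigenvalues are then those of the operator
\begin{equation}\label{eq:weighted}
(Tf)(x)=\int_Ik(x-t)f(t)w(t)\,dt
\end{equation}
on $G=L^2(I,w)$, where $w(t)$ is the measure of the section of $\Omega$ over $t$. The weight $w$ is bounded, and it is bounded away from zero on compact subsets of $I$. In case (a) we put $w=1$, so that $G=H$. We treat the two cases together, beginning with a substitute for Lemma~\ref{le:tight}. The singular values of an operator are denoted by $s_j$.

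\begin{lemma}\label{le:compactness}
Let $(T_n)$ be a sequence of operators on $G$ of one of the following types:
\begin{itemize}
\item[(a)] $T_n\in\CC$, $\sup_n\|T_n\|<\infty$, and $\sup_n s_j(T_n)\to0$ as $j\to\infty$;
\item[(b)] $T_n$ is given by~\eqref{eq:weighted}, with a real continuous positive definite function $k_n$ on $\bbR$, and $\sup_n k_n(0)<\infty$.
\end{itemize}
Suppose $T_nu_n=y_nu_n$, where $u_n$ is a real unit vector and $y_n\to y\ne0$. Suppose also that the distance from $|y|$ to the spectrum of the restriction of $|T_n|$ to $u_n^\perp$ is bounded away from zero. Then $(u_n)$ has a norm convergent subsequence.
\end{lemma}

\begin{proof}
Let $\bT=(T_n)$ and $\bu=(u_n)$, in the ultrapower $G\oplus\bN$ of Section~\ref{sse:ultra}. By the last hypothesis, $\ker(\bT^2-y^2)$ is spanned by $\bu$. We will see that $G$ reduces $\bT$, so that $\bu$ lies either in $G$ or in $\bN$. It then suffices to exclude the second possibility.

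(a) The operator $\bT$ is compact, as a norm limit of finite rank operators. For $\phi\in C_c^\infty(I)$ we have $(T_n\phi)'=T_n\phi'$, so $(T_n\phi)$ is relatively compact in $G$. Thus $G$ reduces $\bT$.

Write $\bN=\bN_-\oplus\bN_0\oplus\bN_+$, where $\bN_\pm$ consists of the vectors supported in every neighborhood of $\pm\frac12$, and $\bN_0$ is the closure of the vectors supported in compact subsets of $I$. Let $f\in\bN_-$, and let $g\in\bN$ vanish near $\frac12$. By~\eqref{eq:transl},
\[
\<\bT f,g\>=\<\bT\tau_sf,\tau_sg\>
\]
for all small $s>0$. The vectors $\tau_sf$ are mutually orthogonal and $\bT$ is compact, so this number is zero. Hence $\bT\bN_-\subset\bN_+$, and likewise $\bT\bN_+\subset\bN_-$. In particular, $\bN_-\oplus\bN_+$ and $\bN_0$ reduce $\bT$, and if $\bu\in\bN$, then $\bu$ lies in one of them.

If $\bu=\bu_-+\bu_+$ with $\bu_\pm\in\bN_\pm$, then $\bu_+-\bu_-$ is an eigenvector for $-y$, which is impossible.

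Suppose $\bu\in\bN_0$. Let $\HH$ be the Hilbert transform on $L^2(\bbR)$, and let $\bK$ be the real skew-adjoint operator induced on $\bN$ by its compression to $H$. Put
\[
\HH_a=\frac1\pi\,\mathrm{p.v.}\int_{-a}^a\tau_s\,\frac{ds}{s}.
\]
The difference $\HH-\HH_a$ is Hilbert--Schmidt from $H$ to $L^2(\bbR)$. Therefore, if $f\in\bN$ is supported at distance at least $2a$ from $\pm\frac12$, then $\bK f=\HH_af\in\bN_0$ and $\|\bK f\|=\|f\|$. For two such vectors~\eqref{eq:transl} gives $\<\bT\bK f,g\>=-\<\bT f,\bK g\>$. So $\bK$ is an isometry of $\bN_0$ that commutes there with $\bT$, and $\bK\bu$ must be a nonzero multiple of $\bu$. But $\<\bK\bu,\bu\>=0$, since $\bu$ is real. This is a contradiction.

(b) By Bochner's theorem, $T_n=\int e^{i\xi x}\otimes e^{i\xi x}\,d\mu_n(\xi)$, where the $\mu_n$ are even positive measures of bounded mass. After passing to a subsequence, $\mu_n$ converges vaguely to a measure $\mu$. Choose $R_n\to\infty$ so slowly that the restrictions of $\mu_n$ to $[-R_n,R_n]$ converge to $\mu$ on all bounded continuous functions. Split $T_n=T_n^-+T_n^0+T_n^+$ according to whether $\xi<-R_n$, $|\xi|\le R_n$ or $\xi>R_n$.

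The kernels of $T_n^0$ converge boundedly, so $T_n^0$ converges in norm to the compact operator associated with $\mu$. By the Riemann--Lebesgue lemma, $T_n^\pm\to0$ strongly and $\|T_n^+T_n^-\|\to0$. Thus $G$ reduces $\bT$, and on $\bN$ we have $\bT=\bT^++\bT^-$, with $\bT^+\bT^-=\bT^-\bT^+=0$. If $\bu\in\bN$, it follows that $\bT^\pm\bu=c_\pm\bu$, with $c_+c_-=0$ and $c_++c_-=y$. However, $T_n^-$ is the complex conjugate of $T_n^+$, so $c_-=\overline{c_+}$. This forces $y=0$, a contradiction.
\end{proof}

Next we describe a family of finite rank operators. For $r\ge1$, let $\EE_r$ be the set of pairs $(P,Q)$ of real polynomials such that $Q$ is monic of degree $r$, $\deg P<r$, and
\[
Q(-z)=(-1)^rQ(z),\qquad P(-z)=(-1)^{r-1}P(z).
\]
It is an affine space of dimension $r$. Denote by $T_{P,Q}$ the operator~\eqref{eq:weighted} with kernel
\[
k_{P,Q}(x)=\frac1{2\pi i}\oint\frac{P(z)}{Q(z)}e^{zx}\,dz,
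\]
the contour being a large circle. For $(P,Q)\in\EE_r$ this function is real and even.

The range of $T_{P,Q}$ lies in the space $F_Q$ of solutions of $Q(d/dx)f=0$. This space is invariant under reflection. It has a basis $f_0,\dots,f_{r-1}$ that depends smoothly on $Q$, namely the successive derivatives of $f_0=k_{1,Q}$. If $T_{1,Q}f=0$, then differentiation at $x=0$ shows that $f\perp F_Q$; thus $T_{1,Q}$ is invertible on $F_Q$. Moreover, $T_{P,Q}=P(d/dx)T_{1,Q}$, and $d/dx$ acts cyclically on $F_Q$ with characteristic polynomial $Q$. Consequently,
\begin{equation}\label{eq:det}
\rank T_{P,Q}=r-\deg\gcd(P,Q),\qquad
\det(T_{P,Q}|F_Q)=c(Q)\prod_{Q(\zeta)=0}P(\zeta),
\end{equation}
where $c$ is smooth and never zero.

\begin{lemma}\label{le:finite rank}
In both cases of Theorem~\ref{th:simple}, for every $r$ not exceeding the length of the sequence there is $(P,Q)\in\EE_r$ such that the nonzero eigenvalues of $T_{P,Q}$ are $\lambda_1,\dots,\lambda_r$. In case \textup{(b)} the function $k_{P,Q}$ is positive definite.
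\end{lemma}

\begin{proof}
We can write $k_{P,Q}(x-t)=\sum c_{ij}f_i(x)f_j(t)$ for all real $x,t$, and the $f_i$ are linearly independent in $G$. So if $T_{P,Q}\ge0$, then $(c_{ij})\ge0$, and $k_{P,Q}$ is positive definite on $\bbR$. Note also that $\Tr T_{P,Q}=k_{P,Q}(0)\int w$.

Consider the open subset of $\EE_r$ on which the $r$ eigenvalues of $T_{P,Q}|F_Q$ have distinct moduli. Listing them by decreasing modulus defines a smooth map $\Lambda_r$ from this set to $\bbR^r$. With $\sigma_j$ the sign of $\lambda_j$, put
\[
C_r=\{y\in\bbR^r:\sigma_1y_1>\dots>\sigma_ry_r\ge0\}.
\]

We first show that the preimage of a compact subset of $C_r$ is compact. Suppose that $\Lambda_r(P_n,Q_n)\in C_r$ converges to $y\in C_r$. By Lemma~\ref{le:compactness}, along a subsequence the eigenvectors corresponding to the nonzero $y_j$ converge in norm. So $T_{P_n,Q_n}$ converges in norm to an operator $T$ of rank at least $r-1$.

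We may also assume that $Q_n/\|Q_n\|\to\tilde Q\ne0$, for some fixed norm on the polynomials. Then $\tilde Q(d/dx)$ annihilates the range of $T$ in the sense of distributions on $I$, whence $\deg\tilde Q\ge r-1$. Since $\tilde Q$ has the parity of $r$, its degree is $r$. Therefore $Q_n$ converges to a monic polynomial $Q$. The linear map $P\mapsto T_{P,Q}$ is injective and depends continuously on $Q$, so $P_n$ converges as well, and the limit pair is a preimage of $y$.

The interior of $C_r$ is connected, so the number of preimages has the same parity at all the regular values of $\Lambda_r$ that it contains. We prove by induction that this number is odd. For $r=1$ we have $Q=z$, the kernel is the constant $P$, and $\Lambda_1$ is a linear bijection.

Let $r\ge2$. By Sard's theorem there is a regular value $y'$ of $\Lambda_{r-1}$ in the interior of $C_{r-1}$. If $\Lambda_r(P,Q)=(y',0)$, then $\gcd(P,Q)$ has degree one by~\eqref{eq:det}; being even or odd, it equals $z$. The pairs divisible by $z$ form the hyperplane $\{\ell=0\}$ in $\EE_r$, where $\ell=Q(0)$ for even $r$ and $\ell=P(0)$ for odd $r$. Division by $z$ identifies this hyperplane with $\EE_{r-1}$ and does not change the operator. Hence the preimages of $(y',0)$ are exactly the pairs $(zP_0,zQ_0)$ with $\Lambda_{r-1}(P_0,Q_0)=y'$, and for these $P_0$ and $Q_0$ are coprime.

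If $r$ is even, write $P=zP_1$; if $r$ is odd, write $Q=zQ_1$. The product in~\eqref{eq:det} is, respectively,
\[
\ell\prod_{Q(\zeta)=0}P_1(\zeta)\qquad\text{or}\qquad \ell\prod_{Q_1(\zeta)=0}P(\zeta).
\]
The factor multiplying $\ell$ does not vanish at $(zP_0,zQ_0)$, because $P_0,Q_0$ are coprime and the odd one among them already vanishes at $0$. Thus, near this point, the last coordinate of $\Lambda_r$ is $\ell$ times a nonvanishing smooth function. It follows that $(y',0)$ is a regular value of $\Lambda_r$ with an odd number of preimages. By the inverse function theorem and the compactness proved above, the same holds for all nearby points of $C_r$. This completes the induction.

The image of $\Lambda_r$ therefore contains a dense subset of $C_r$. By compactness it contains all of $C_r$, and in particular $(\lambda_1,\dots,\lambda_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simple}]
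For finite sequences this is Lemma~\ref{le:finite rank}. For an infinite sequence, the same lemma gives operators $T_r=\sum_{j\le r}\lambda_j\,u_{j,r}\otimes u_{j,r}$, with real orthonormal eigenvectors. Lemma~\ref{le:compactness} applies to $(u_{j,r})_r$ for each $j$. Along a diagonal subsequence, $u_{j,r}\to u_j$ in norm for all $j$, and then $T_r\to T=\sum\lambda_j\,u_j\otimes u_j$ in norm, with the $u_j$ orthonormal.

In case (a), $T\in\CC$. In case (b), the proof of Lemma~\ref{le:compactness} shows that a subsequence of $(T_r)$ converges strongly to the operator associated with a finite even positive measure $\mu$. So the kernel of $T$ is given by $k(x)=\int e^{i\xi x}d\mu(\xi)$.
\end{proof}

\section{Mixed signs and repeated moduli}

Theorems~\ref{th:main} and~\ref{th:simple}(a) leave out the sequences that take both signs and have repeated moduli. We do not know which of these occur. The following examples show that some do not and some do.

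\begin{example}
No compact operator in $\CC$ has $1$ and $-1$ as its only nonzero eigenvalues, both simple. Indeed, the range of such an operator $T$ would be the two dimensional space $T(C_c^\infty(I))$, which is invariant under differentiation and reflection. It would thus be the solution space of an equation $f''+cf=0$. The even kernel satisfies the same equation, so $k(x)=k(0)\cos(\sqrt c\,x)$. But $k(0)=\Tr T=0$, and hence $T=0$, a contradiction.

On the other hand, $(1,0,\dots,0,-1)$ is the spectrum of a real symmetric Toeplitz matrix of any order $n\ge2$. So Landau's theorem does not carry over to convolution operators without some restriction on the sequence.
\end{example}

\begin{example}
Let $(a_j)_{j\ge0}$ be any real sequence tending to zero. The operator defined by $Te^{\pm2\pi ijx}=a_je^{\pm2\pi ijx}$ is a compact member of $\CC$, with eigenvalues $a_0,a_1,a_1,a_2,a_2,\dots$. In particular, $(1,1,-1,-1)$ does occur as the list of nonzero eigenvalues.
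\end{example}

\end{document}
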